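# Intersections of the critical Lipschitz spaces on nested fractals and the Sierpiński carpet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the domains of the $p$-energy and of the $q$-energy on a simple nested fractal have a nonconstant function in common. The same is done on the Sierpiński carpet for exponents above its conformal dimension. Unless the logarithm of the resistance scaling factor is affine on $[p,q]$, such a function exists exactly when the graph of this logarithm lies above its chord and meets it transversally. Both alternatives occur. We also prove that Euclidean Lipschitz functions form a core for the Brownian motion on the Sierpiński gasket, and we compute the dimension of the energy measures.

## 1. Introduction

The Dirichlet form of the Brownian motion on a fractal has an integral Lipschitz space for its domain. This was found by Jonsson [Jo] for the Sierpiński gasket and by Pietruska-Pałuba [PP] for simple nested fractals. Their space is now known to be the case $p=2$ of a family of Sobolev spaces $\mathcal F_p=Lip(\alpha_p,p,\infty)$. These are the domains of self-similar $p$-energies, constructed in [HPS], [CGQ], [Ki], [Sh], [MS], [KS], and recently on all generalized carpets in [Mu].

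How the members of this family are related has remained unclear. On a cube they decrease with $p$ and share a dense set of smooth functions. They are also nested on the Vicsek set [BC]. On the gasket, however, nonconstant smooth functions have infinite energy. Anttila, Eriksson-Bique and Shimizu [AES] discovered Laakso-type spaces on which any two of the spaces $\mathcal F_p$ have only constants in common. Whether this "singularity of Sobolev spaces" occurs on the classical fractals was left open; see [AES] and the problems in [MS, Section 10]. To our knowledge, it was not even known whether a nonconstant Lipschitz function on the gasket can have finite energy.

We show that the answer can be read off one real function. Let $\rho_p$ be the resistance scaling factor of the $p$-energy, let $L$ be the length scaling factor, and put $\tau(p)=\log_L\rho_p$. Suppose that $\tau$ is not affine on $[p,q]$. Then $\mathcal F_p\cap\mathcal F_q$ is dense in both spaces if the graph of $\tau$ lies strictly above its chord and is not tangent to it at either end. In every other case the intersection consists of constants (Theorem 3).

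It follows that singularity of Sobolev spaces fails on both the gasket and the carpet (Theorems 4 and 5). On the gasket, $\mathcal F_2\cap\mathcal F_q$ is trivial for $q$ close to $1$ and dense for large $q$. Moreover, Lipschitz functions are dense in the space identified by Jonsson.

The main tool is a dimension formula: $\tau$ is differentiable, and every nonzero $p$-energy measure has exact dimension $p\tau'(p)-\tau(p)$ (Theorem 2). For $p=2$ and finitely ramified sets, the ergodic theory of energy measures goes back to Kusuoka [Ku]; see [Ka] for local dimensions on the gasket. We use a magnification chain in the manner of Furstenberg [Fu]. Our reflection arguments descend from [BB] and [Sa], and the iteration of weights from work on conformal dimension [KL], [CP]. The new feature of the construction is that the exponent being optimized changes from cell to cell, according to the current slope of the function.

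The affine case, and exponents at or below the conformal dimension of the carpet, are not settled here.

## 2. Preliminaries. Fractals and $p$-energies

The letters $c,C$ stand for positive constants which may vary between occurrences. Balls are closed, and $aB$ is the concentric dilate of $B$.

### 2.1. The fractals

Let $\psi_1,\dots,\psi_M$ be similitudes of $\mathbb R^d$ with ratio $1/L$ which satisfy the open set condition, and let $K$ be their attractor. Let $W_n$ be the set of words of length $n$. For $w\in W_n$ put $\psi_w=\psi_{w_1}\circ\dots\circ\psi_{w_n}$, call $K_w=\psi_w(K)$ an *$n$-cell*, and choose a point $x_w\in K_w$.

We write $u\sim w$ if $|u|=|w|$ and $K_u\cap K_w\ne\emptyset$, and we put $K_w^*=\bigcup_{u\sim w}K_u$. A *chain* is a sequence $u_1\sim\dots\sim u_k$. An *antichain* is a set of words none of which is a prefix of another. We consider two kinds of sets.

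*Simple nested fractals* ([Li], [PP]). Here $K$ is connected and has a set $V_0$ of at least two essential fixed points. Distinct $n$-cells satisfy $K_u\cap K_w=\psi_u(V_0)\cap\psi_w(V_0)$. For distinct $x,y\in V_0$, the reflection $R_{xy}$ exchanging them preserves $V_0$ and permutes the $n$-cells for every $n$. These reflections generate a group $\mathbf G$. We assume that the set of maps $\{\psi_w^{-1}\psi_u:u\sim w\}$ is finite, which is automatic when the $\psi_i$ have a common orthogonal part. We put $p_*=1$.

*The standard carpet* $K\subset[0,1]^2$. Here $L=3$, $M=8$, $\mathbf G$ is the symmetry group of the square, and $p_*<2$ is the Ahlfors regular conformal dimension.

A ball of radius $CL^{-n}$ meets boundedly many $n$-cells. Disjoint $n$-cells are at distance at least $c_0L^{-n}$, as one sees at the first level where their ancestors are disjoint. Put $B_w=B(x_w,3L^{-|w|}\operatorname{diam}K)$. There is then a constant $A$ such that any two points of $K\cap3B_w$ are joined by a chain of $|w|$-cells contained in $B_w':=AB_w$.

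### 2.2. Energies and Lipschitz spaces

For $f\in C(K)$ let $\operatorname{osc}_wf$ be its oscillation on $K_w$, and put
$$S_{p,n}(f)=\sum_{w\in W_n}(\operatorname{osc}_wf)^p .$$
We use the following known result. See [CGQ], [Ki], [KS] for nested fractals and [Sh], [Ki], [MS] for the carpet.

**Theorem 1.** *For every $p>p_*$ there are $\rho_p>1$ and $\mathcal E_p:C(K)\to[0,\infty]$ with the following properties.*

- **(E1)** *$\mathcal F_p=\{\mathcal E_p<\infty\}$ is a dense subspace of $C(K)$, and $\mathcal E_p^{1/p}$ is a complete, uniformly convex, $\mathbf G$-invariant norm on $\mathcal F_p/\mathbb R$.*
- **(E2)** $\mathcal E_p(f)=\rho_p\sum_i\mathcal E_p(f\circ\psi_i)$.
- **(E3)** $c\sup_{n\ge0}\rho_p^nS_{p,n}(f)\le\mathcal E_p(f)\le C\liminf_n\rho_p^nS_{p,n}(f)$.

The left inequality in (E3) is the estimate $(\operatorname{osc}f)^p\le C\mathcal E_p(f)$ combined with (E2). The right one is usually stated with differences of vertex values or of cell averages, and these are dominated by oscillations. For $p=2$ we take the Dirichlet form of the Brownian motion.

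Put $\tau(p)=\log_L\rho_p$. Then $\mathcal F_p=Lip(\alpha_p,p,\infty)(K)$ with $p\alpha_p=\log_LM+\tau(p)$; see [PP], [GYZ], [Sh]. Our proofs use only (E1)–(E3).

Bounded subsets of $\mathcal F_p$ are equicontinuous. A bounded sequence in $\mathcal F_p$ which converges uniformly also converges weakly. If its energies converge to the energy of the limit, it converges in norm. For nonconstant $f\in C(K)$, (E3) gives
$$\sup_nL^{na}S_{p,n}(f)<\infty\ \Rightarrow\ \tau(p)\ge a,\qquad L^{na}S_{p,n}(f)\to0\ \Rightarrow\ \tau(p)>a.\tag{2.1}$$

The *energy measure* $\Gamma_pf$ on $\Sigma=\{1,\dots,M\}^{\mathbb N}$ is defined on cylinders by $\Gamma_pf[w]=\rho_p^{|w|}\mathcal E_p(f\circ\psi_w)$. Its image on $K$ is denoted by the same symbol. We have
$$\rho_p^{|w|}(\operatorname{osc}_wf)^p\le C\,\Gamma_pf[w],\qquad \rho_p^{|w|}\operatorname{osc}(f,3B_w)^p\le C\,\Gamma_pf(B_w').\tag{2.2}$$
If $h$ minimizes $\mathcal E_p$ over a convex subset of $\mathcal F_p$ containing $g$, then
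$$\mathcal E_p(h)\le\sum_{w\in W_n}\Gamma_ph[w]^{1-1/p}\,\Gamma_pg[w]^{1/p}.\tag{2.3}$$
To see this, differentiate at $t=0$ the inequality $\mathcal E_p(h)\le\sum_w\big((1-t)\Gamma_ph[w]^{1/p}+t\Gamma_pg[w]^{1/p}\big)^p$.

### 2.3. Cutoff functions

**Definition 1.** A *system of cutoffs* is a family of continuous functions $\phi_w:K\to[0,1]$ such that $\phi_w=1$ on $K_w$, $\phi_w=0$ on the $|w|$-cells disjoint from $K_w$, and for $u\sim w$ the *profile* $\phi_w\circ\psi_u$ depends only on $\psi_w^{-1}\psi_u$.

**Definition 2.** A linear space $\mathcal A\subset C(K)$ is *invariant* if:

- $\Phi(f_1,\dots,f_k)\in\mathcal A$ whenever $f_1,\dots,f_k\in\mathcal A$ and $\Phi$ is Lipschitz;
- $\mathcal A$ is preserved by $\mathbf G$;
- a continuous $f$ belongs to $\mathcal A$ if and only if all $f\circ\psi_i$ do.

By (E2) and (E3), the spaces $\mathcal F_p$ and their intersections are invariant.

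Suppose an invariant space $\mathcal A$ contains a system of cutoffs. For $F:W_n\to\mathbb R$ put
$$IF=\frac{\sum_wF(w)\phi_w}{\sum_w\phi_w}\in\mathcal A,\qquad \nabla F(u)=\max_{w\sim u}|F(w)-F(u)|.$$
There are finitely many profiles. Hence, for every seminorm $\mathcal N$ on $\mathcal A$ which vanishes on constants,
$$|IF-F(u)|\le\nabla F(u)\ \text{ on }K_u,\qquad\mathcal N((IF)\circ\psi_u)\le C\nabla F(u).\tag{2.4}$$
For $f\in C(K)$ let $T_nf=IF$, where $F(w)=f(x_w)$. Then $T_nf\to f$ uniformly. If $\mathcal A\subset\mathcal F_p$, then also
$$\mathcal E_p(T_nf)\le C\rho_p^nS_{p,n}(f).\tag{2.5}$$

**Lemma 1.** *An invariant space $\mathcal A$ containing a nonconstant function contains a system of cutoffs. It is dense in $C(K)$ and in every $\mathcal F_p$ which contains it.*

**Proof.** The second assertion follows from the first, since by (2.5) $T_nf\to f$ weakly for $f\in\mathcal F_p$.

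Let $E,E'\subset K$, and suppose that no member of $\mathcal A$ equals $0$ on $E$ and $1$ on $E'$. We claim that for all $\mathbf f\in\mathcal A^k$ and $\varepsilon>0$ there is a continuum $\gamma\subset K$ joining $E$ to $E'$ with $\operatorname{diam}\mathbf f(\gamma)\le\varepsilon$.

Take a finite Lipschitz partition of unity $(\theta_j)$ on $\mathbf f(K)$, with supports of diameter at most $\varepsilon/3$. Take $n$ so large that $\operatorname{diam}\mathbf f(K_u)\le\varepsilon/3$ for $u\in W_n$. Let $\mathcal C_j$ be the set of $n$-cells on which $\theta_j\circ\mathbf f\not\equiv0$. A chain in one $\mathcal C_j$ from $E$ to $E'$ would prove the claim. If there is none, define $g_j=\theta_j\circ\mathbf f$ on the cells linked to $E'$ within $\mathcal C_j$, and $g_j=0$ on the other cells. Then $g_j$ is continuous, so $g_j\in\mathcal A$. The sum $\sum g_j$ equals $0$ on $E$ and $1$ on $E'$, a contradiction.

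*Nested fractals.* Call two points of $V_0$ equivalent if $\mathcal A$ does not separate them. There are at least two classes, since otherwise every $f\in\mathcal A$ would be constant on each $\psi_w(V_0)$, and so on $K$.

Let $J,J'$ be distinct classes, $x\in J$ and $z\in J'$. Then $J$ lies strictly on one side of the mirror of $R=R_{xz}$. Otherwise, the claim applied to $(f,f\circ R)$ gives a continuum from $x$ which meets the mirror. This yields $|f(x)-f(z)|\le2\varepsilon$ for all $f\in\mathcal A$ and $\varepsilon>0$, which is impossible.

Since $R(J)=J'$, the centroids of $J$ and $J'$ are distinct, and $R$ is the reflection exchanging them. Thus $R$ does not depend on $x\in J$, and $J=\{Rz\}$. So $\mathcal A$ separates the points of $V_0$, and every indicator function on $V_0$ has a $[0,1]$-valued extension in $\mathcal A$. These extensions are the required profiles.

*The carpet.* Suppose no $\phi\in\mathcal A$ equals $0$ on the left side and $1$ on the right side. Given $f\in\mathcal A$, apply the claim to all the functions $f\circ\psi_w\circ g$ with $w\in W_n$ and $g\in\mathbf G$. The set $\bigcup_gg(\gamma)$ is symmetric and meets all four sides. It is connected, because horizontal and vertical crossings intersect. Hence $\bigcup_{w,g}\psi_wg(\gamma)$ is connected, and
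$$\operatorname{osc}f\le8^{n+1}\varepsilon+2\max_{w\in W_n}\operatorname{osc}_wf.$$
So every $f\in\mathcal A$ is constant, a contradiction.

Thus $\phi$ exists, and we may assume $0\le\phi\le1$ and $\phi(x,y)=\phi(x,1-y)$. Put $\phi^{-1}_\circ=\phi$, $\phi^0_\circ=1$ and $\phi^1_\circ=1-\phi$. On the neighbour with offset $(i,j)\in\{-1,0,1\}^2$, use the profile $\min(\phi^i_\circ(x,y),\phi^j_\circ(y,x))$. $\Box$

### 2.4. Weights

A *weight of level $n$* is a function $\beta:W_n\to[0,\infty)$. We write $\|\beta\|_p$ for its $\ell^p$ norm. Let $d_\beta(u,u')$ be the least total weight of a chain from $u$ to $u'$, ends included, and let $D(\beta)=\max d_\beta$. Put $F_\beta=d_\beta(u_0,\cdot)$, where $u_0$ belongs to a pair attaining the maximum. Then $\nabla F_\beta(u)\le\max_{w\sim u}\beta(w)$.

**Lemma 2.** *Let $p>p_*$.*

1. *Every weight of level $n$ satisfies $D(\beta)\le C\rho_p^{n/p}\|\beta\|_p$.*
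2. *For each $n$ there is a weight of level $n$ with $D(\beta)=1$ and $\|\beta\|_p\le\rho_p^{-n/p}$.*
3. *Let $\beta_j$ have levels $n_j\to\infty$, with $D(\beta_j)\ge1$ and $\|\beta_j\|_p\le C\rho_p^{-n_j/p}$. Then a subsequence of the step functions $F_{\beta_j}$ converges uniformly to some $g\in\mathcal F_p$ with $\operatorname{osc}g\ge1$.*

**Proof.** Use cutoffs in $\mathcal F_p$. By (2.4),
$$\mathcal E_p(IF_\beta)\le C\rho_p^n\|\beta\|_p^p,\qquad D(\beta)\le\operatorname{osc}IF_\beta+3\max\beta .$$
This gives 1, and with equicontinuity it gives 3.

Let $R_n$ be the maximum of $D(\beta)/\|\beta\|_p$ at level $n$. Given a weight of level $n+m$, assign to each $n$-cell the $\ell^p$ norm of the weight inside it. Choosing a chain of $n$-cells, and then a chain within each of them, shows that $R_{n+m}\le R_nR_m$. The weights $\operatorname{osc}_wf$ of a fixed nonconstant $f\in\mathcal F_p$ give $R_k\ge c\rho_p^{k/p}$ for all $k$. Hence $R_n\ge\rho_p^{n/p}$, which is 2. $\Box$

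**Definition 3.** A weight $\beta$ of level $n\ge|w|$ is *admissible for $w$* if it is supported on cells contained in $B_w$, and
$$\sum_{K_u\cap\gamma\ne\emptyset}\beta(u)\ge1$$
for every continuum $\gamma\subset K$ which meets both $K_w$ and $K\setminus K_w^*$.

For example, the indicator of the $n$-cells in $K_w$ is admissible. If $\beta$ is admissible for $w$ and $K_w^*\ne K$, then the weight $\hat\beta(u)=\sum_{u'\sim u}\beta(u')$ satisfies $D(\hat\beta)\ge1$ and $\|\hat\beta\|_r\le C\|\beta\|_r$ for $1\le r\le\infty$.

**Lemma 3.** *There is $n_0\ge1$ with the following property. Let $\mathcal Q$ be a set of words with lengths in $[|w|+n_0,n]$ whose cells cover $K$. For $v\in\mathcal Q$, let $\beta_v$ be a weight of level $n$ admissible for $v$, and put $a_v=\operatorname{osc}(\phi_w,3B_v)$. Then $\max_va_v\beta_v$ is admissible for $w$.*

**Proof.** If $a_v\ne0$, then $3B_v$ meets $K_w^*$. For large $n_0$ this forces $B_v\subset B_w$.

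Let $\gamma$ be as in Definition 3. Its diameter is at least $c_0L^{-|w|}$, so for large $n_0$ it is contained in no $K_v^*$. Among the $v\in\mathcal Q$ whose cells meet $\gamma$, choose $v_i$ such that the balls $B_{v_i}$ are disjoint and the balls $3B_{v_i}$ cover $\gamma$. As $\phi_w(\gamma)=[0,1]$, we have $\sum a_{v_i}\ge1$. The weights $\beta_{v_i}$ have disjoint supports, and each has sum at least $1$ along $\gamma$. $\Box$

With the maximum taken over the profiles $g$, these coefficients satisfy
$$\sum_{|v|=|w|+N}a_v^r\le C^r\max_gS_{r,N}(g),\qquad r\ge1.\tag{2.6}$$

## 3. The dimension of energy measures

Fix $p>p_*$ and drop it from $\mathcal E_p$ and $\Gamma_p$. By (2.5) the space $\mathcal F_p$ is separable. Define a Markov chain $(g_n)$ on the unit sphere of $\mathcal F_p/\mathbb R$ as follows. From $g_n$, choose the letter $\omega_{n+1}=i$ with probability $\Gamma g_n[i]$, and let $g_{n+1}$ be the normalization of $g_n\circ\psi_i$. This chain is Feller. Given $g_0$, the sequence $\omega$ has law $\Gamma g_0$.

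**Lemma 4.** *The chain has a stationary distribution under which $(g_n,\omega_{n+1})_{n\ge0}$ is ergodic.*

**Proof.** By the Krylov–Bogolyubov argument and ergodic decomposition, it suffices to find an initial state for which the laws of $g_n$ are tight.

Take distinct $a,b\in K$, and let $h$ minimize $\mathcal E$ subject to $h(a)=0$ and $h(b)=1$. Since $h$ takes uncountably many values, it is nonconstant on some cell which avoids $a$ and $b$. We start the chain from $h$ on that cell. For large $n$ it visits only words $w\in W_n$ with $a,b\notin K_w^*$. With probability at least $1-C/\Lambda$, the visited word also satisfies
$$\sum_{u\sim w}\Gamma h[u]\le\Lambda\,\Gamma h[w].$$
We show that for fixed $\Lambda$ the corresponding states form a precompact set.

Take a sequence $w_k$ of such words. Along a subsequence, $U=\psi_{w_k}^{-1}(K_{w_k}^*)$ is a fixed connected union of copies of $K$, and $\phi=\phi_{w_k}\circ\psi_{w_k}$ is a fixed cutoff of finite energy. Normalize $h\circ\psi_{w_k}$ to a function $h_k$ on $U$ which vanishes at a fixed point and has energy $1$ on the central copy $K$. Its total energy is at most $\Lambda$, so we may assume that $h_k\to g$ uniformly.

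Divide the copies into $m$-cells $Q$. Write $\Gamma f[Q]$ for the energy of $f$ in $Q$, and let $\phi_Q$ be a value of $\phi$ on $Q$. By minimality, the energy of $h_k$ is at most that of $h_k+\phi(g-h_k)$. On $Q$ this function equals
$$(1-\phi_Q)h_k+\phi_Qg+(\phi-\phi_Q)(g-h_k).$$
By (E3), the energies of the last terms add up to at most $C\varepsilon^p$, where $\varepsilon=\max_Q\operatorname{osc}_Q\phi+\|g-h_k\|_\infty$. Convexity therefore gives
$$\sum_Q\phi_Q\big(\Gamma h_k[Q]-\Gamma g[Q]\big)\le C\varepsilon .$$
Each summand has nonnegative lower limit as $k\to\infty$, and $\phi_Q=1$ on the central copy. Letting $k\to\infty$ and then $m\to\infty$, we obtain $\mathcal E(h_k|_K)\to\mathcal E(g|_K)$. So $h_k|_K$ converges in norm. $\Box$

**Theorem 2.** *The function $\tau$ is differentiable on $(p_*,\infty)$. For every nonconstant $f\in\mathcal F_p$,*
$$\lim_{t\to0}\frac{\log\Gamma_pf(B(x,t))}{\log t}=\delta(p):=p\tau'(p)-\tau(p)\qquad\text{for }\Gamma_pf\text{-a.e. }x.$$

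**Proof. Part 1.** We first show that all energy measures have one and the same dimension. Say that a finite measure $\nu$ on $\Sigma$ has dimension $\delta$ if $-\frac1n\log_L\nu[\omega|n]\to\delta$ for $\nu$-a.e. $\omega$. This implies the corresponding statement for balls. Indeed, the set where $\nu(B_{\omega|n})>n^2\nu[\omega|n]$ has measure at most $C/n^2$, and the Borel–Cantelli lemma applies.

For the stationary chain of Lemma 4, put $\delta=-\mathbb E\log_L\Gamma g_0[\omega_1]\le\log_LM$. By the ergodic theorem, $\Gamma g_0$ has dimension $\delta$ almost surely.

Let $\mathcal A$ be the set of $f\in\mathcal F_p$ for which $\Gamma f$ has dimension $\delta$, constants included. By martingale convergence, this property passes from countably many measures to any measure absolutely continuous with respect to their sum. We have
$$\Gamma\Phi(f_1,\dots,f_k)\le C\sum_i\Gamma f_i,\qquad\Gamma f\le2^p\big(\Gamma g+\Gamma(f-g)\big).$$
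Also, by (E3), symmetries permute the masses of cylinders up to bounded factors. So $\mathcal A$ is a closed invariant space, and Lemma 1 gives $\mathcal A=\mathcal F_p$.

**Part 2.** Put $\chi=(\tau(p)+\delta)/p$. We prove that $\tau'(p)=\chi$.

If $\nu$ has dimension $\delta$, $N_j\to\infty$ and $N_jt_j\to t$, then
$$\sum_{|u|=N_j}\nu[u]^{1+t_j}\to\nu(\Sigma)L^{-t\delta}.\tag{3.1}$$
Indeed, the functions $\nu[\omega|N_j]^{t_j}$ converge a.e., and their squared $L^2(\nu)$ norms are at most $CM^{2N_j|t_j|}$.

Let $r\to p$ and $N\to\infty$ along a sequence with $N(r-p)\to\kappa\in\mathbb R$. We claim that all limit points of $N(\tau(r)-\tau(p))$ lie in $[\kappa\chi-C,\kappa\chi+C]$, with $C$ independent of $\kappa$. Taking $N=\lfloor\kappa/(r-p)\rfloor$, with $\kappa$ of the sign of $r-p$ and $|\kappa|$ large, then finishes the proof.

For the lower bound, use cutoffs in $\mathcal F_p$, and let $A_N$ be the supremum over $w$ of the left side of (2.6). By (2.2) and (3.1),
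$$\limsup L^{N\tau(p)}A_N\le CL^{-\kappa\chi}.$$
Applying Lemma 3 $k$ times gives an admissible weight of level $|w|+kN$ with $\|\beta\|_r^r\le A_N^k$. Letting $k\to\infty$ in Lemma 2(1), we get $L^{-N\tau(r)}\le A_N$. This is the lower bound.

For the upper bound, Lemma 2(2) gives weights $\beta$ of level $N$ with $D(\beta)=1$ and $\|\beta\|_r\le\rho_r^{-N/r}$. Since $\|\beta\|_p\le M^{N|1/p-1/r|}\|\beta\|_r$, the lower bound shows that $\rho_p^{N/p}\|\beta\|_p$ stays bounded. By Lemma 2(3), every subsequence has a further subsequence along which $IF_\beta(b)-IF_\beta(a)\ge\frac12$ for some fixed $a,b\in K$.

Let $h$ be the minimizer with $h(a)=0$ and $h(b)=1$, and put $\nu=\Gamma h/\mathcal E(h)$. By (E3), $\mathcal E(h)\ge c$ independently of $a,b$. Now (2.3), (2.4) and Hölder's inequality give
$$1\le C\rho_p^{N/p}\rho_r^{-N/r}\Big(\sum_{|u|=N}\nu[u]^{\frac{(p-1)r}{p(r-1)}}\Big)^{1-1/r}.$$
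By (3.1) the last factor tends to $L^{\kappa\delta/p^2}$. Therefore
$$\limsup N\big(\tau(r)/r-\tau(p)/p\big)\le\kappa\delta/p^2+C,$$
which is the upper bound. $\Box$

## 4. The main theorem

Fix $p_*<p<q<\infty$ and an affine function $\ell(r)=sr-\sigma$. In the situation of Lemma 3, call $N=|v|-|w|$ the *depth* of $v$, and put
$$m_v=L^{-N\sigma},\qquad\lambda_v=L^{Ns}a_v .$$
Thus $m_v\lambda_v^r=L^{N\ell(r)}a_v^r$.

**Definition 4.** A *rule* consists of a system of cutoffs and, for all $w$ and $n\ge|w|+n_0$, a cover $\mathcal Q$ as in Lemma 3, such that
$$\sup_{w,n}\sum_{v\in\mathcal Q}m_v(\lambda_v^p+\lambda_v^q)<\infty .$$
The rule is *bounded* if the numbers $\lambda_v$ are uniformly bounded. It *contracts at $r$* if
$$P(r):=\sup_{w,n}\sum_{v\in\mathcal Q,\ |v|<n}m_v\lambda_v^r\le\tfrac18 .$$

Our covers come from a choice of *stopping words*. Each word of $W_n$ is replaced by its shortest stopping prefix, and is kept if it has none.

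The first lemma combines rules which work at different exponents.

**Lemma 5.** *Suppose that for each $r\in[p,q]$ some rule contracts at $r$. Then for all large $n$ there is a weight $\beta_n$ of level $n$ with*
$$D(\beta_n)\ge1,\qquad\|\beta_n\|_p^p\le CL^{-n\ell(p)},\qquad\|\beta_n\|_q^q\le CL^{-n\ell(q)}.$$
*Suppose in addition that these rules are bounded, and that the one at $q$ has $\lambda_v\le1$ whenever $|v|<n$. Then also $\max\beta_n\le CL^{-ns}$.*

**Proof.** Each function $P$ is finite and convex on $[p,q]$, hence upper semicontinuous. By compactness there are $p=r_0<\dots<r_k=q$ and $k$ rules, the $j$-th of which satisfies $P(r_{j-1}),P(r_j)\le\frac14$. We may take the $k$-th to be the given rule at $q$. Let $C_1$ bound the first supremum in Definition 4 for all of them.

For a large number $\Lambda$, put
$$V=\sum_{i=0}^kV_i,\qquad V_i(t)=\Lambda^{-r_i^2}t^{r_i}.$$
If $t=\Lambda^{2y}$, then $V_i(t)=\Lambda^{y^2-(y-r_i)^2}$. To this $t$ assign a rule $j$ with $y\in[r_{j-1},r_j]$, taking $j=1$ if $y<p$ and $j=k$ if $y>q$. For $i\ne j-1,j$ we then have $V_i(t)\le\Lambda^{-\eta^2}V(t)$, where $\eta=\min_i(r_i-r_{i-1})$. So for large $\Lambda$ the assigned rule satisfies
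$$\sum_{v\in\mathcal Q,\ |v|<n}m_vV(t\lambda_v)\le\tfrac12V(t),\qquad\sum_{v\in\mathcal Q,\ |v|=n}m_vV(t\lambda_v)\le C_1V(t).\tag{4.1}$$

We now construct, for all $t>0$ and $n\ge|w|$, a weight $\beta$ of level $n$, admissible for $w$, such that
$$L^{-(n-|w|)\sigma}\sum_uV\big(tL^{(n-|w|)s}\beta(u)\big)\le C_2V(t).\tag{4.2}$$
We use induction on $n-|w|$. If $n-|w|<n_0$, take the indicator of the cells in $K_w$. It satisfies (4.2) for a suitable $C_2\ge2C_1$, and when $n=|w|$ the left side is exactly $V(t)$.

Otherwise, apply the rule assigned to $t$. For $v\in\mathcal Q$ with $a_v\neq0$, let $\beta_v$ be the weight already constructed for $v$ with parameter $t\lambda_v$. By Lemma 3, $\beta=\max a_v\beta_v$ is admissible. By (4.1), the left side of (4.2) is at most $\frac12C_2V(t)+C_1V(t)\le C_2V(t)$. This completes the induction.

Now fix $w$ with $K_w^*\ne K$, take $t=1$, and put $\beta_n=\hat\beta$. The terms $V_0$ and $V_k$ give the two norm estimates.

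For the last assertion, follow the parameter $t$ along a branch of the recursion. Apart from the last step, it can increase only while $t\le\Lambda^{2q}$, and each step multiplies it by a bounded factor. So it stays bounded. Every nonzero value of $L^{(n-|w|)s}\beta$ is a final parameter multiplied by at most $L^{n_0|s|}$. $\Box$

**Lemma 6.**

1. *If $r\in[p,q]$ and $\tau(r)>\ell(r)$, then some bounded rule contracts at $r$.*
2. *If $\tau(p)=\ell(p)$ and $\tau'(p)>s$, then some bounded rule contracts at $p$.*
3. *If $\tau(q)=\ell(q)$ and $\tau'(q)<s$, then some rule contracts at $q$.*

**Proof.** For 1, use cutoffs in $\mathcal F_r$ and stop all words at a fixed depth $N$. Boundedly many $a_v$ are nonzero, and all are at most $1$. By (2.6), $P(r)\le CL^{N(\ell(r)-\tau(r))}$, which is small for large $N$.

For 2 and 3, let $r=p$ or $r=q$ respectively, and let $\delta=\delta(r)$. By Theorem 2,
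$$\delta-\sigma=r(\tau'(r)-s)\ne0.$$
Fix $0<\eta<|\delta-\sigma|$ and $\varepsilon>0$. Use cutoffs in $\mathcal F_r$, and put $\nu_w=\rho_r^{-|w|}\Gamma_r\phi_w$. By (2.2),
$$m_v\lambda_v^r\le C\nu_w(B_v').\tag{4.3}$$
Up to similarity there are finitely many measures $\nu_w$. By Theorem 2 and Egorov's theorem there are compact sets $Z_w$ such that $\nu_w(K\setminus Z_w)\le\varepsilon$ and
$$C_\varepsilon^{-1}t^{\delta+\eta}\le\nu_w\big(B(x,tL^{-|w|})\big)\le C_\varepsilon t^{\delta-\eta},\qquad x\in Z_w,\ 0<t\le1.\tag{4.4}$$

Let a word $v$ of depth at least $n_0$ be stopping if $2B_v'\cap Z_w=\emptyset$. If $v\in\mathcal Q$ has depth greater than $n_0$, its parent is not stopping, so
$$\operatorname{dist}(x_v,Z_w)\le CL^{-|v|}.\tag{4.5}$$
If such a $v$ is stopping, the distance to $Z_w$ is therefore comparable to $L^{-|v|}$ throughout $B_v'$. Hence the balls $B'_v$ of the stopping words in $\mathcal Q$ have overlap bounded independently of $\varepsilon$. They avoid $Z_w$, so (4.3) gives $P(r)\le C\varepsilon$. Choose $\varepsilon$ so that this is at most $\frac18$. The words of length $n$ contribute at most $C$ to $\sum m_v\lambda_v^r$.

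It remains to bound the sum at the other exponent. Words of depth $n_0$ make a bounded contribution, so consider those of depth $N>n_0$.

In case 2, (4.3)–(4.5) give $\lambda_v^p\le C_\varepsilon L^{N(\sigma-\delta+\eta)}\le C_\varepsilon$. So the $\lambda_v$ are bounded, and so is $\sum m_v\lambda_v^q$.

In case 3, (4.4) and (4.5) show that $\mathcal Q$ has at most $C_\varepsilon L^{N(\delta+\eta)}$ words of depth $N$. Since $\delta+\eta<\sigma$, the sum of $m_v$ over all these depths is bounded. We conclude using $\lambda_v^p\le1+\lambda_v^q$. $\Box$

We can now state the criterion.

**Theorem 3.** *Let $p_*<p<q<\infty$, and let $\ell(r)=sr-\sigma$ agree with $\tau$ at $p$ and $q$. Assume that $\tau\not\equiv\ell$ on $[p,q]$. The following are equivalent.*

1. *$\mathcal F_p\cap\mathcal F_q$ contains a nonconstant function.*
2. *$\mathcal F_p\cap\mathcal F_q$ is dense in $\mathcal F_p$, in $\mathcal F_q$ and in $C(K)$.*
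3. *$\tau>\ell$ on $(p,q)$, and $\tau'(p)>s>\tau'(q)$.*

**Proof.** Conditions 1 and 2 are equivalent by Lemma 1.

**Part 1.** Assume 3. By Lemma 6 we may apply Lemma 5. The resulting weights satisfy the hypothesis of Lemma 2(3) at both exponents. So a subsequence of $F_{\beta_n}$ converges to a nonconstant member of $\mathcal F_p\cap\mathcal F_q$.

**Part 2.** Assume 1, and put $\mathcal A=\mathcal F_p\cap\mathcal F_q$. Let $r=\theta p+(1-\theta)q$ with $0<\theta<1$. For $f\in\mathcal A$ and any antichain $\mathcal Q$, (2.2) and Hölder's inequality give
$$\sum_{v\in\mathcal Q}L^{|v|\ell(r)}(\operatorname{osc}_vf)^r\le C\mathcal E_p(f)^\theta\mathcal E_q(f)^{1-\theta}.\tag{4.6}$$
By (2.1), $\tau\ge\ell$ on $[p,q]$. By assumption we can therefore fix $r$ with $\tau(r)>\ell(r)$.

Take the supremum of the left side of (4.6) over antichains of words of length at least $n$, and let $\mathcal N(f)^r$ be its limit as $n\to\infty$. Then $\mathcal N$ is a continuous seminorm on $\mathcal A$, and
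$$\mathcal N(f)^r=L^{n\ell(r)}\sum_{|u|=n}\mathcal N(f\circ\psi_u)^r.$$
We show that $\mathcal N=0$.

Let $T_n$ and $T_n'$ be built from cutoffs in $\mathcal A$ and in $\mathcal F_r$ respectively. For $f\in\mathcal A$ and fixed $m$, put $f_n=T_{n+m}T_n'f$. By (2.4), $S_{p,n+m}(T_n'f)\le CM^mS_{p,n}(f)$, and likewise for $q$. So by (2.5) the sequence $f_n$ is bounded in $\mathcal A$. It tends to $f$ uniformly, and hence weakly. By (2.4), (E3) and (2.5),
$$\mathcal N(f_n)^r\le CL^{(n+m)\ell(r)}S_{r,n+m}(T_n'f)\le CL^{m(\ell(r)-\tau(r))}\,L^{n\ell(r)}S_{r,n}(f).$$
The quantity $L^{n\ell(r)}S_{r,n}(f)$ is bounded by (4.6). Weak lower semicontinuity, followed by $m\to\infty$, gives $\mathcal N(f)=0$.

In particular $L^{n\ell(r)}S_{r,n}(f)\to0$. By Hölder's inequality the same holds at every exponent in $(p,q)$. So (2.1) gives $\tau>\ell$ on $(p,q)$, and consequently $\tau'(p)\ge s\ge\tau'(q)$.

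Suppose that $\tau'(p)=s$, that is, $\delta(p)=\sigma$. We use Atkinson's theorem [At]. It states that for an integrable function of mean zero over an ergodic system, almost every point of a given set returns to that set infinitely often at times when its ergodic sum lies in $[-1,1]$.

Apply it to the stationary chain of Lemma 4, the function $\log_L\Gamma_pg_0[\omega_1]+\sigma$, and an event $\{\operatorname{osc}g_0\ge c\}$ of positive probability. We obtain $g\in\mathcal F_p$ of energy $1$ such that $\Gamma_pg$-a.e. sequence has infinitely many prefixes $v$ with
$$L^{-1}\le L^{|v|\sigma}\Gamma_pg[v]\le L,\qquad\rho_p^{|v|}(\operatorname{osc}_vg)^p\ge c^p\,\Gamma_pg[v].$$
The shortest such prefixes of length at least $n$ form an antichain $\mathcal Q_n$. On it we have $L^{|v|s}\operatorname{osc}_vg\ge c'$, and $L^{-1}\le\sum_{\mathcal Q_n}L^{-|v|\sigma}\le L$.

For $f\in\mathcal A$, write $g=f+(g-f)$ and apply Hölder's inequality to each part:
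$$c''\le\sum_{\mathcal Q_n}L^{|v|(s-\sigma)}\operatorname{osc}_vg\le C\Big(\sum_{\mathcal Q_n}L^{|v|\ell(r)}(\operatorname{osc}_vf)^r\Big)^{1/r}+C\mathcal E_p(g-f)^{1/p}.$$
The first term on the right tends to $0$ because $\mathcal N(f)=0$. This contradicts the density of $\mathcal A$ in $\mathcal F_p$. The same argument excludes $\tau'(q)=s$. $\Box$

**Remark 1.** Condition 3 implies $\delta(p)>\sigma>\delta(q)$. So under the conditions of the theorem, the two energy measures of any function in $\mathcal F_p\cap\mathcal F_q$ are mutually singular. The hypothesis $\tau\not\equiv\ell$ cannot be dropped: on the Vicsek set $\tau(r)=r-1$ and the spaces are nested [BC].

## 5. The gasket and the carpet

On both sets, summing oscillations along one side gives
$$\tau(r)\le r-1.\tag{5.1}$$

### 5.1. The Sierpiński gasket

**Theorem 4.** *Let $K$ be the planar Sierpiński gasket.*

1. *The Euclidean Lipschitz functions of finite energy are dense in $\mathcal F_2$ and in $C(K)$.*
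2. *For all sufficiently large $q$, the space $\mathcal F_2\cap\mathcal F_q$ is dense in $\mathcal F_2$ and in $\mathcal F_q$.*
3. *If $1<p\le\log_2\frac{12}5$ and $q\ge2$, then $\mathcal F_p\cap\mathcal F_q$ consists of constants.*

**Proof.** Put $\sigma_0=\log_2\frac{12}5$ and $\ell_0(r)=r-\sigma_0$. Since $\rho_2=\frac53$, we have $\ell_0(2)=\tau(2)$. Write
$$J_{r,n}(f)=2^{n\ell_0(r)}S_{r,n}(f)=(\tfrac5{12})^n\sum_{|w|=n}(2^n\operatorname{osc}_wf)^r.$$

**Part 1.** We prove that
$$\tau'(2)>1,\qquad\tau(r)>\ell_0(r)\quad\text{for all }r>2.\tag{5.2}$$

Let $h$ be harmonic, of energy $1$. The harmonic extension matrices have eigenvalues $\frac35$ and $\frac15$ in orthogonal directions, and the matrices are conjugate by rotations. Hence, for some $\vartheta$,
$$\pi_i:=\Gamma_2h[i]=\tfrac13+\tfrac4{15}\cos(\vartheta+2\pi i/3),\qquad i=1,2,3.$$
So $\pi_i\ge\frac1{15}$, and $(\pi_i)$ has the same sum and sum of squares as $(\frac1{15},\frac7{15},\frac7{15})$.

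The function $t^{9/8}$ has negative third derivative. On $[\frac1{15},\infty)$ it therefore lies below the quadratic polynomial which agrees with it at $\frac1{15}$ and is tangent to it at $\frac7{15}$. It follows that
$$\sum_i\pi_i(\tfrac{12}5\pi_i)^{1/8}\le\theta:=\tfrac1{15}(\tfrac4{25})^{1/8}+\tfrac{14}{15}(\tfrac{28}{25})^{1/8}<\tfrac1{15}\cdot\tfrac45+\tfrac{14}{15}\cdot\tfrac{71}{70}=1.$$
Iterating gives $J_{9/4,n}(h)\le C\theta^n$. Since $J_{2,n}(h)\le C$, Hölder's inequality and (2.1) yield $\tau(r)-\ell_0(r)\ge c(r-2)$ on $[2,\frac94]$.

For larger $r$ we use other test functions. A cell has *type $a$* if its vertex values become $(1,a,0)$ after a permutation and an invertible affine change of values. Fix $x\in\{\frac37,\frac12\}$. Starting from $(1,0,0)$, fill in the midpoints repeatedly according to the table below. The *factor* of a subcell is twice the ratio of its oscillation to that of its parent.

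| Type $a$ | Values on the sides $(1,a),\ (1,0),\ (a,0)$ | Subcells: (type, factor) |
|---|---|---|
| $0$ | $x,\ x,\ x/2$ | $(0,2-2x),\ (\frac12,2x),\ (\frac12,2x)$ |
| $\frac12$ | $\frac58,\ \frac12,\ \frac38$ | $(\frac14,1),\ (\frac14,1),\ (\frac12,\frac12)$ |
| $\frac14$ | $\frac12,\ \frac12,\ \frac13$ | $(0,1),\ (\frac13,1),\ (\frac13,\frac12)$ |
| $\frac13$ | $\frac12,\ \frac12,\ \frac13$ | $(0,1),\ (\frac13,1),\ (0,\frac13)$ |

New values stay within the range of the old ones, and oscillations decay geometrically. So this defines a continuous function $f_x$. The sequence $J_{r,n}(f_x)$ decays exponentially if there is a positive vector $b$ such that, componentwise,
$$\Big((2-2x)^rb_1+2(2x)^rb_2,\ \ 2b_3+2^{-r}b_2,\ \ b_1+(1+2^{-r})b_4,\ \ (1+3^{-r})b_1+b_4\Big)<\tfrac{12}5\,b.$$

- For $r=\frac94$ and $x=\frac37$, take $b=(1.35,\,1,\,1.093,\,1.05)$. We have $(\frac87)^r<1.351$, $(\frac67)^r<0.707$, $2^{-r}<0.211$ and $3^{-r}<0.085$. So the left side is at most $(3.238,\,2.397,\,2.622,\,2.515)$, while the right side is $(3.24,\,2.4,\,2.6232,\,2.52)$.
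- For $r=3$ and either value of $x$, take $b=(1.45,\,1,\,1.13,\,1.1)$. The left side is at most $(3.45,\,2.385,\,2.688,\,2.604)$, while the right side is $(3.48,\,2.4,\,2.712,\,2.64)$.

By Hölder's inequality, $J_{r,n}(f_{3/7})\to0$ for $\frac94\le r\le3$. All factors of $f_{1/2}$ are at most $1$, so $J_{r,n}(f_{1/2})\to0$ for $r\ge3$. With (2.1), this proves (5.2).

Assertion 3 follows at once. For such $p$ we have $\tau(p)>0\ge\ell_0(p)$. If $q>2$, the chord over $[p,q]$ therefore exceeds $\tau$ at $2$. If $q=2$, its slope is less than $1<\tau'(2)$. In both cases Theorem 3 applies and its condition 3 fails.

**Part 2.** To prove assertion 1, we apply Lemma 5 on $[2,3]$ with the line $\ell_0$. By (5.2) and Lemma 6, there are bounded rules contracting at each $r\in[2,3)$.

At $r=3$, use cutoffs whose nonconstant profiles are rotations of $f_{1/2}$. Then $\lambda_v\le C$, and by (2.6) the sum of $m_v\lambda_v^3$ at depth $N$ is at most $C\theta_1^N$ for some $\theta_1<1$. Let $v$ be stopping if its depth is at least $N_0$ and $\lambda_v\le1$. For large $N_0$ we get $P(3)\le\frac18$. A word of $\mathcal Q$ at depth $N>N_0$ has a parent with $\lambda>1$, so the sum of $m_v$ at that depth is at most $C\theta_1^N$. Thus we have a rule as required in the last assertion of Lemma 5.

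The resulting weights satisfy $\max\beta_n\le C2^{-n}$. Two points of the gasket at distance $t$ are joined by a chain of at most $C(1+2^nt)$ $n$-cells. So the nonconstant limit $g\in\mathcal F_2$ given by Lemma 2(3) is Lipschitz. The Lipschitz functions in $\mathcal F_2$ form an invariant space, and Lemma 1 finishes the argument.

**Part 3.** For assertion 2, we first show that $\delta(q)\le\sigma_0$ for large $q$.

For $\xi:V_0\to\mathbb R$, let $h_\xi$ be the extension of least $q$-energy, and let $E(\xi)$ be that energy. Normalize so that $E(1,0,0)=1$. The function $a\mapsto E(1,a,0)$ is convex and symmetric about $\frac12$. The first row of the table with $x=\frac12$, together with (5.1), gives $1\le\frac12\big(1+2E(1,\frac12,0)\big)$. Hence
$$\tfrac12(\operatorname{osc}\xi)^q\le E(\xi)\le(\operatorname{osc}\xi)^q.$$

Fix $n$ with $J_{3,n}(f_{1/2})\le\frac14$. Then $2^n\operatorname{osc}_wf_{1/2}\le\frac12$ for all but at most $\frac14(\frac{12}5)^n$ words. Since $(1,a,0)=(1-a)(1,0,0)+a(1,1,0)$, every $\xi$ has an extension $f$ with the following property. We have $2^n\operatorname{osc}_wf\le\operatorname{osc}\xi$ on a set $Z\subset W_n$ with $\#Z\le\frac12(\frac{12}5)^n$, and $2^n\operatorname{osc}_wf\le\frac12\operatorname{osc}\xi$ outside $Z$.

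Let $E(\xi)=1$ and $\nu=\Gamma_qh_\xi$. Apply (2.3) to $h_\xi$ and the function of least energy which agrees with $f$ at the vertices of the $n$-cells. This gives
$$1\le2^{1/q}\Big(\sum_{w\in Z}\nu[w]^{1-1/q}+\tfrac12\sum_{w\notin Z}\nu[w]^{1-1/q}\Big).$$
So the mass outside $Z$ tends to $0$ as $q\to\infty$, uniformly in $\xi$. For large $q$ and all $\xi$, the binary entropy of $\nu$ on $W_n$ is therefore at most $n\sigma_0$. Each $h_\xi\circ\psi_w$ is again a minimizer, so the entropy on $W_{kn}$ is at most $kn\sigma_0$. Fatou's lemma gives $\delta(q)\le\sigma_0$.

Now put $s(r)=(\tau(r)-\tau(2))/(r-2)$ and $s(2)=\tau'(2)$. By (5.1) and (5.2), this function is continuous on $[2,\infty)$, exceeds $1$, and tends to $1$. For large $q$,
$$q\tau'(q)-\tau(q)\le\sigma_0<2s(q)-\tau(2)=qs(q)-\tau(q).$$
So $\tau'(q)<s(q)$, which means $s'(q)<0$. Consequently, for large $q$ we have $s(q)<s(r)$ for all $r\in[2,q)$. This is condition 3 of Theorem 3. $\Box$

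### 5.2. The Sierpiński carpet

Here we need the behaviour of $\tau$ at infinity. The argument uses the scarcity of segments in the carpet (cf. [DT]) and the fact that a curve which bends at many scales is long (cf. [BJ]).

**Lemma 7.** *On the carpet, $\liminf_{r\to\infty}(\tau(r)-r)\ge-\log_36$.*

**Proof.** Put $\widetilde K=K+\mathbb Z^2$, so that $3\widetilde K\subset\widetilde K$. Let $X$ be the union of the lines contained in $\widetilde K$. A half-line of irrational slope is dense modulo $\mathbb Z^2$. So any half-line in $\widetilde K$ has a rational direction, and by periodicity it lies in $X$.

Let the line $ax+by=t$, with $a,b$ coprime integers, lie in $\widetilde K$. All its dilates by $3^i$ avoid the translates of the open central square. So, modulo $1$, all the numbers $3^it$ avoid the open interval of length $(|a|+|b|)/3$ centred at $(a+b)/2$. Hence $|a|+|b|\le3$. If this sum is $3$ or $2$, only one value of $t$ modulo $1$ is possible. If it is $1$, then $t$ lies in the Cantor set modulo $1$.

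Given $\eta>0$, we can therefore choose $k$ such that the $3^{-k}$-neighbourhood $X'$ of $X$ meets at most $(6+\eta)^k$ $k$-cells. By compactness there is $\Lambda$ with the following property. If a segment of length at least $\Lambda$ lies within $1/\Lambda$ of $\widetilde K$, then all points within $1/\Lambda$ of the segment belong to $X'$.

Let $N$ be a multiple of $k$, and put $e=3^{-N}$. Call $u\in W_N$ *straight* if some $z\in K_u$ is within $5e$ of a segment of length at least $1$ which lies within $5e$ of $\widetilde K$. Then $3^iz\in X'$ whenever $\Lambda\le3^i\le3^N/(5\Lambda)$. So all but boundedly many of the consecutive $k$-letter blocks of $u$ have at most $(6+\eta)^k$ possible values. Fix $N$ so large that there are at most $(6+2\eta)^N$ straight words.

The *chord* of a path is the segment joining its ends. A path with chord length at least $e$ can be cut into paths with chord lengths in $[e,2e]$. Indeed, while the remaining chord is longer than $2e$, cut at the first point at distance $e$ from the current start.

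Consider a path in $\widetilde K$ with chord length $l\in[1,2]$. There are two cases.

- The path stays within $5e$ of its chord. Then the chord lies within $5e$ of the path, so every $N$-cell which the path meets modulo $\mathbb Z^2$ is straight. We cut the path as above. The new chord lengths add up to at least $l$.
- Some point of the path is farther than $5e$ from the chord. We cut at that point first, and then as above. The new chord lengths add up to at least $(1+c)l$, where $c=c(N)>0$.

For a word $u=u_1\dots u_j$ with $u_i\in W_N$, put
$$\beta(u)=3^{-jN}(1+c)^{-\#\{i\,:\,u_i\text{ is not straight}\}}.$$
Take a chain of distinct $jN$-cells from $(0,0)$ to $(1,0)$. Follow it by a path which runs along the boundary of each cell for a length at most $2\cdot3^{-jN}$. Subdivide this path $j$ times by the procedure above, rescaling by $3^N$ each time. Give the whole path mass $1$, and at each step divide the mass in proportion to the chord lengths.

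A final piece which meets $K_u$ has mass at most $2\beta(u)$. At most three final pieces start in the portion of the path belonging to any one cell. Hence $D(\beta)\ge\frac16$. On the other hand, for large $r$,
$$\|\beta\|_r^r\le3^{-jNr}\big((6+2\eta)^N+8^N(1+c)^{-r}\big)^j\le3^{-jNr}(6+3\eta)^{jN}.$$
Letting $j\to\infty$ in Lemma 2(1) gives $\rho_r\ge3^r/(6+3\eta)$. $\Box$

**Theorem 5.** *On the Sierpiński carpet there are pairs $p_*<p<q$, with $q$ arbitrarily large, such that $\mathcal F_p\cap\mathcal F_q$ is dense in $\mathcal F_p$, in $\mathcal F_q$ and in $C(K)$.*

**Proof.** We use two known facts. First, $\rho_r\to1$ as $r\downarrow p_*$, by the description of the conformal dimension as a critical exponent [CP], [Ki]. Second, $p_*>1+\log_32=\log_36$, by a theorem of Kwapisz [Kw]. Hence $\tau(p_1)-p_1<-\log_36$ for some $p_1>p_*$.

By Lemma 7, $\tau(p_2)-p_2>\tau(p_1)-p_1$ for every large $p_2$. Choose $s>1$ so close to $1$ that $G(r)=\tau(r)-sr$ still satisfies $G(p_2)>G(p_1)$. By (5.1), $G(r)\to-\infty$ as $r\to\infty$.

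The critical values of a differentiable function of one variable form a null set. So $G$ has a regular value $-\sigma$ between $G(p_1)$ and $G(p_2)$. Let $(p,q)$ be the component of $\{G>-\sigma\}$ containing $p_2$. It is bounded, $p>p_1$, and $G'(p)>0>G'(q)$. Theorem 3 applies. $\Box$

## References

[AES] R. Anttila, S. Eriksson-Bique, R. Shimizu, *Construction of self-similar energy forms and singularity of Sobolev spaces on Laakso-type fractal spaces*, arXiv:2503.13258.

[At] G. Atkinson, *Recurrence of co-cycles and random walks*, J. London Math. Soc. 13 (1976).

[BB] M. T. Barlow, R. F. Bass, *The construction of Brownian motion on the Sierpiński carpet*, Ann. Inst. H. Poincaré Probab. Statist. 25 (1989).

[BC] F. Baudoin, L. Chen, *Sobolev spaces and Poincaré inequalities on the Vicsek fractal*, Ann. Fenn. Math. 48 (2023).

[BJ] C. J. Bishop, P. W. Jones, *Wiggly sets and limit sets*, Ark. Mat. 35 (1997).

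[CGQ] S. Cao, Q. Gu, H. Qiu, *p-energies on p.c.f. self-similar sets*, Adv. Math. 405 (2022).

[CP] M. Carrasco Piaggio, *On the conformal gauge of a compact metric space*, Ann. Sci. Éc. Norm. Supér. 46 (2013).

[DT] E. Durand-Cartagena, J. T. Tyson, *Rectifiable curves in Sierpiński carpets*, Indiana Univ. Math. J. 60 (2011).

[Fu] H. Furstenberg, *Ergodic fractal measures and dimension conservation*, Ergodic Theory Dynam. Systems 28 (2008).

[GYZ] J. Gao, Z. Yu, J. Zhang, *Convergence of p-energy forms on homogeneous p.c.f self-similar sets*, Potential Anal. 59 (2023).

[HPS]P. E. Herman, R. Peirone, R. S. Strichartz, *p-energy and p-harmonic functions on Sierpinski gasket type fractals*, Potential Anal. 20 (2004).

[Jo] A. Jonsson, *Brownian motion on fractals and function spaces*, Math. Z. 222 (1996).

[Ka] N. Kajino, *Heat kernel asymptotics for the measurable Riemannian structure on the Sierpinski gasket*, Potential Anal. 36 (2012).

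[Ki] J. Kigami, *Conductive homogeneity of compact metric spaces and construction of p-energy*, Mem. Eur. Math. Soc. 5 (2023).

[KL] S. Keith, T. Laakso, *Conformal Assouad dimension and modulus*, Geom. Funct. Anal. 14 (2004).

[KS] N. Kajino, R. Shimizu, *Contraction properties and differentiability of p-energy forms with applications to nonlinear potential theory on self-similar sets*, preprint.

[Ku] S. Kusuoka, *Dirichlet forms on fractals and products of random matrices*, Publ. Res. Inst. Math. Sci. 25 (1989).

[Kw] J. Kwapisz, *Conformal dimension via p-resistance: Sierpiński carpet*, Ann. Acad. Sci. Fenn. Math. 45 (2020).

[Li] T. Lindstrøm, *Brownian motion on nested fractals*, Mem. Amer. Math. Soc. 83 (1990), no. 420.

[MS] M. Murugan, R. Shimizu, *First-order Sobolev spaces, self-similar energies and energy measures on the Sierpiński carpet*, arXiv:2308.06232.

[Mu] M. Murugan, *Poincaré inequalities on generalized Sierpiński carpets*, arXiv:2612.16067.

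[PP] K. Pietruska-Pałuba, *Some function spaces related to the Brownian motion on simple nested fractals*, Stochastics Stochastics Rep. 67 (1999).

[Sa] C. Sabot, *Existence and uniqueness of diffusions on finitely ramified self-similar fractals*, Ann. Sci. École Norm. Sup. 30 (1997).

[Sh] R. Shimizu, *Construction of p-energy and associated energy measures on Sierpiński carpets*, Trans. Amer. Math. Soc. 377 (2024).
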